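\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{mathptmx}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pd}{pd}

\title{Which Sequences are Betti Numbers of Monomial Ideals?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove quadratic inequalities among the ranks of the syzygy modules of a monomial ideal. They imply $\beta_{i+1}\leq\binom{\beta_i}{2}$ for every $i\geq 1$. We then prove a converse. In projective dimension at most five, every sequence that satisfies our inequalities with a logarithmic factor to spare comes from a monomial ideal. In any fixed projective dimension, and for large $n$, the ranks can be prescribed arbitrarily between $n$ and $n^2/(\log n)^{O(1)}$.
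\end{abstract}

\section{Introduction}

Let $I$ be a nonzero proper monomial ideal in a polynomial ring $S$ over a field $k$, and let $\beta_i=\beta_i(S/I)$ be its Betti numbers. It is equivalent, and more convenient, to record the numbers
$$r_i=r_i(I)=\beta_i-\beta_{i-1}+\cdots+(-1)^i\beta_0 .$$
Here $r_i$ is the rank of the $(i+1)$-st syzygy module of $S/I$, so that $r_0=1$ and $\beta_i=r_i+r_{i-1}$. If $\pd S/I=p+1$, we call $(r_1,\ldots,r_p)$ the \emph{rank sequence} of $I$. Our main theorem describes which rank sequences occur.

\begin{Theorem}\label{MainTheorem}
Let $k$ be any field.
\begin{enumerate}[\rm(1)]
\item For every monomial ideal and all $i,j\geq1$,
$$r_{i+j}\leq r_ir_j,\qquad r_{i+1}\leq r_ir_j\ \text{ if } j\leq i,\qquad r_{i+1}\leq\binom{r_i}{2}.$$
\item For every $p$ there is a constant $C=C(p)\geq 1$ with the following property. Let $r_1,\ldots,r_p$ be positive integers such that
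\begin{equation}\label{hypothesis}
r_ir_j\ \geq\ C\,r_l\,(1+\log r_l)^C
\end{equation}
for all $i,j<l\leq p$, except possibly when $i+j<l\leq4$. Then $(r_1,\ldots,r_p)$ is the rank sequence of a squarefree monomial ideal over $k$.
\end{enumerate}
\end{Theorem}

When $p\leq 4$, the triples $(i,j,l)$ required in (2) are exactly those for which (1) gives $r_l\leq r_ir_j$. So \emph{in projective dimension at most five the conditions
$$r_2\leq r_1^2,\qquad r_3\leq\min(r_1r_2,\ r_2^2),\qquad r_4\leq\min(r_1r_3,\ r_2^2,\ r_2r_3,\ r_3^2)$$
are necessary, and up to logarithmic factors they are sufficient.} For arbitrary $p$ and large $n$, part (2) shows that \emph{every} sequence of integers with
$$n\leq r_i\leq n^2/(\log n)^{C+1}\qquad(1\leq i\leq p)$$
is a rank sequence. By part (1) the exponent $2$ cannot be raised, at any pair of consecutive positions.

This paper is motivated by work of Boocher and Seiner \cite{BS}. They proved that a monomial ideal of height $c$ that is not a complete intersection has $\sum\beta_i\geq2^c+2^{c-1}$, and they deduced bounds on the individual $\beta_i$. They also stated the expectation that Betti sequences of monomial ideals are special among those of all ideals. Their bounds, like the bound $\beta_i\geq\binom{\pd S/I}{i}$ of Brun and R\"omer \cite{BR}, do not grow with the size of the resolution. Theorem \ref{MainTheorem} gives lower bounds that do, such as $\beta_i\geq\sqrt{2\beta_{i+1}}$. These fail for general homogeneous ideals, as the three-generated ideals of Bruns \cite{Bruns} show. The theorem also shows that in the ranges above there is nothing else special about the monomial case.

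Earlier work on the possible Betti sequences centers on simplicial complexes. Peeva and Velasco \cite{PV} showed that the $f$-vector of an acyclic complex is the Betti sequence of a monomial ideal. By a theorem of Kalai \cite{Kalai}, the corresponding rank sequences are the $f$-vectors of arbitrary complexes, so the Kruskal--Katona theorem gives $r_{i+1}=O(r_i^{1+1/i})$ for them. Hibi, Kimura and Murai \cite{HKM} observed that there are no other Betti sequences when $\pd S/I\leq3$. We know of no earlier description in projective dimension four or more. They also noted that the edge ideal of a hexagon violates the Kruskal--Katona inequalities. Katth\"an \cite{Kat} proved that the $f$-vectors of acyclic complexes are exactly the Betti sequences of squarefree ideals whose minimal resolution is a multigraded DG algebra. Theorem \ref{MainTheorem} shows that without that hypothesis the correct exponent is $2$ rather than $1+1/i$, for every $i$.

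Part (1) is related to the subadditivity of the degrees of syzygies. This was proved in a first case by Herzog and Srinivasan \cite{HS}, and in general by Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. The latter authors show that a Betti multidegree in homological degree $i+j$ is the lcm of Betti multidegrees in homological degrees $i$ and $j$, and they bound the number of distinct multidegrees. Our first inequality is a version of their theorem that counts multiplicities.

In Section \ref{Section reduction} we reduce part (2) to the construction of ideals with one very large rank. To build these, we start from an ideal whose last syzygy has about twice the degree of all the others. We then inflate its lcm-lattice in a way that turns degrees of syzygies into logarithms of Betti numbers (Sections \ref{Section techniques} and \ref{Section words}). Part (1) is proved in Section \ref{Section individual}.

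Our description is not complete. There is a logarithmic gap between the two parts of the theorem, and from projective dimension six on there is a polynomial gap outside the quadratic range. The methods also say nothing about non-monomial ideals, and in particular nothing about the Buchsbaum--Eisenbud--Horrocks conjecture. The first case we leave open is the following. Part (1) gives $\gamma\leq3$, and Theorem \ref{ThmJump} with $a=b=0$ gives $\gamma\geq5/2$.

\begin{Question}
What is the least $\gamma$ such that $r_5\leq r_2^{\gamma+o(1)}$ for all monomial ideals?
\end{Question}

\subsection{Notation}
We write $[N]=\{1,\ldots,N\}$ and identify multidegrees with monomials. The \emph{lcm-lattice} of $I$ is the set of least common multiples of sets of minimal generators, ordered by divisibility. By \cite{GPW}, the multigraded Betti number $\beta_{i,m}(S/I)$ vanishes unless $m$ lies in this lattice, and for $m\neq 1$ in the lattice
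\begin{equation}\label{GPW}
\beta_{i,m}(S/I)=\dim_k\widetilde H_{i-2}\big((1,m);k\big).
\end{equation}

Setting all variables equal to $1$ in the minimal multigraded resolution of $S/I$ gives a complex $(F,\partial)$ of $k$-vector spaces, called the \emph{frame} \cite{PV}. Each basis element $e$ remembers its multidegree $\deg e$. We have $F_0=k$, and $\partial g=1$ for each basis element $g$ of $F_1$. Let $F(m)$ be the span of the basis elements whose degree divides $m$, and let $F(<m)$ be the span of those whose degree properly divides $m$. We use two facts.
\begin{enumerate}
\item[(F1)] $\partial F(m)\subset F(<m)$, because the resolution is minimal.
\item[(F2)] $F(m)$ is exact if $m\in I$, because it is the strand of degree $m$ of the resolution.
\end{enumerate}
In particular $F$ is exact, and $Z_i=\ker(F_i\to F_{i-1})=\partial F_{i+1}$ has dimension $r_i$.

\section{Reduction to Single Jumps}\label{Section reduction}

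We begin by showing that rank sequences can be added. Put $v(I)=(\beta_1,r_2,r_3,\ldots)$, and recall that $\beta_1=r_1+1$.

\begin{Lemma}\label{sum}
If $I$ and $I'$ are squarefree monomial ideals, then there is a squarefree monomial ideal $I\sqcup I'$ with $v(I\sqcup I')=v(I)+v(I')$.
\end{Lemma}

\begin{proof}
Write $I$ and $I'$ in disjoint sets of variables, and let $M$ and $M'$ be the lcms of their minimal generators. With two new variables $z,z'$, put
$$I\sqcup I'=z'M'I+zMI'.$$
The two summands have the Betti numbers of $I$ and $I'$, and their intersection is the principal ideal $(zz'MM')$. Neither summand has a Betti multidegree divisible by $zz'$. The Mayer--Vietoris sequence therefore shows that $\beta_n$ is additive for $n=1$ and for $n\geq3$, while $\beta_2$ exceeds the sum by $1$. This is equivalent to the additivity of $v$.
\end{proof}

We will add ideals in which the last rank is much larger than the earlier ones.

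\begin{Definition}
Let $N\geq2$. A triple $(a,b,e)$ of nonnegative real numbers is \emph{$N$-admissible} if $N=4$ or $b=0$. For such a triple put
$$d_n=a+\min(n,2)\,b+ne\quad(1\leq n<N),\qquad D=2a+3b+Ne .$$
\end{Definition}

For an admissible triple we have
\begin{equation}\label{gap}
D-d_{N-1}=d_1=a+b+e\geq D/N .
\end{equation}
We postpone the proof of the next theorem to Section \ref{Section words}.

\begin{Theorem}\label{ThmJump}
Let $N\geq2$ and let $q\geq N$ be a prime power. There is a constant $K=K(N,q)$ such that, for every $N$-admissible triple of integers with $D>0$, some squarefree monomial ideal satisfies $r_n=0$ for $n>N$ and
$$r_n\leq K(D+1)^{2N}q^{d_n}\quad(1\leq n<N),\qquad |r_N-q^D|\leq K(D+1)^{2N}q^{d_{N-1}}.$$
\end{Theorem}

For the rest of this section fix a prime power $q\geq p$ and a sequence $r_1,\ldots,r_p$ as in Theorem \ref{MainTheorem}(2), for some $C\geq1$. Put
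$$L_n=\log_qr_n,\qquad \Lambda_n=\log_q\big(C(1+\log r_n)^C\big).$$
Then (\ref{hypothesis}) reads $L_i+L_j\geq L_l+\Lambda_l$. We may assume $C>1$, so that $\Lambda_n>0$.

\begin{Lemma}\label{parameters}
For $2\leq N\leq p$ there is an $N$-admissible triple with $D=L_N+\Lambda_N$ and $d_n\leq L_n$ for all $n<N$.
\end{Lemma}

\begin{proof}
Since triples can be scaled down, it is enough to achieve $D\geq L_N+\Lambda_N$. Put $u_n=\min(L_n,\ldots,L_{N-1})$.

If $N=2$ or $N\geq5$, take $(a,b,e)=(u_1,0,0)$ and use (\ref{hypothesis}) with $i=j$.

In the other two cases $u_1\leq u_2\leq2u_1$, because $r_2\leq r_1^2$. If $N=3$, take
$$(a,b,e)=(2u_1-u_2,\ 0,\ u_2-u_1).$$
Then $(d_1,d_2)=(u_1,u_2)$ and $D=u_1+u_2$, which is $L_1+L_2$ or $2L_2$.

If $N=4$, let $u=\min(u_3,\,2u_2-u_1)$, so that $u\geq u_2$, and take
$$(a,b,e)=(2u_1-u_2,\ 2u_2-u_1-u,\ u-u_2).$$
Then $(d_1,d_2,d_3)=(u_1,u_2,u)$ and $D=\min(u_1+u_3,\,2u_2)$. This is $L_i+L_j$ for some $i,j<4$ with $i+j\geq4$.

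In both cases (\ref{hypothesis}) gives $D\geq L_N+\Lambda_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}(2)]
The constants $K_1,K_2,K_3,R_0$ below depend only on $p$ and $q$, and not on $C$. Fix $N$ with $2\leq N\leq p$ and take the triple $(a,b,e)$ of Lemma \ref{parameters}. By (\ref{gap}) we have $d_n\geq D/N$ for all $n<N$. Hence
\begin{equation}\label{scaled}
\theta d_n\leq d_n-\frac{\Lambda_N}{D}\,d_n\leq L_n-\frac{\Lambda_N}{N}\qquad\text{for }0\leq\theta\leq L_N/D.
\end{equation}
Put $B_n=r_nq^{-\Lambda_N/N}$. Taking $\theta=0$ shows that $B_n\geq1$.

\smallskip
\noindent\textbf{Step 1.} \emph{For each integer $R$ with $1\leq R\leq r_N$ there is a squarefree ideal $I$ with $r_n(I)=0$ for $n>N$ and}
$$R/K_1\leq r_N(I)\leq R,\qquad r_n(I)+1\leq K_1(1+L_N)^{2N}B_n\quad(1\leq n<N).$$

Suppose first that $R$ is at least a large constant $R_0$. Define $\theta$ by $\theta D=\log_q(R/2)$, and apply Theorem \ref{ThmJump} to $(\lfloor\theta a\rfloor,\lfloor\theta b\rfloor,\lfloor\theta e\rfloor)$. Write $D'$ and $d_n'$ for the numbers attached to this triple. Then
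$$\log_q(R/2)-N-5\leq D'\leq\log_q(R/2),\qquad d_n'\leq\theta d_n.$$
By (\ref{gap}), the error term for $r_N(I)$ is at most $K(D'+1)^{2N}q^{D'-D'/N}$. This is at most $q^{D'}/2$ when $R_0$ is large enough, which gives the bounds on $r_N(I)$. The other bounds follow from (\ref{scaled}).

If $R<R_0$, let $I$ be generated by $N+1$ variables. Then $r_n(I)=\binom Nn$, and the bounds hold for $K_1$ large because $B_n\geq1$.

\smallskip
\noindent\textbf{Step 2.} \emph{If $C$ is large, then for each integer $R$ with $0\leq R\leq r_N$ there is a sum of vectors $v(I)$ whose $N$-th entry is $R$, whose later entries are $0$, and whose $n$-th entry is at most $r_n/p$ for each $n<N$.}

Apply Step 1 to $R$, subtract $r_N(I)$ from $R$, and repeat. Each round removes at least the fraction $1/K_1$ of what is left, so we reach $0$ in at most $K_2(1+L_N)$ rounds. For $n<N$, the $n$-th entry of the resulting sum is at most
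$$K_3(1+\log r_N)^{2p+1}\big(C(1+\log r_N)^C\big)^{-1/p}\,r_n .$$
This is at most $r_n/p$ once $C$ is large in terms of $p$ and $q$. Note that $q$ can be chosen in terms of $p$ alone.

\smallskip
\noindent\textbf{Step 3.} Apply Step 2 for $N=p,p-1,\ldots,2$ in turn. When we reach $N$, the earlier stages have contributed at most $r_N$ to the $N$-th entry. So we can choose $R$ to bring this entry to exactly $r_N$, and the later stages do not change it. At the end the first entry is at most $r_1$. A principal ideal has $v=(1,0,0,\ldots)$, so adding principal ideals brings the first entry to $r_1+1$. Lemma \ref{sum} now gives a squarefree ideal with $v=(r_1+1,r_2,\ldots,r_p,0,\ldots)$.
\end{proof}

\begin{Remark}\label{height}
The last operation in this proof is a sum $I\sqcup I'$, which lies in $(z,z')$. Dividing by the gcd of the generators does not change the Betti numbers and gives an ideal of height exactly $2$. Adding $c-2$ new variables to that ideal gives height $c$ and multiplies $\sum\beta_it^i$ by $(1+t)^{c-2}$.
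\end{Remark}

\section{Two Construction Techniques}\label{Section techniques}

The proof of Theorem \ref{ThmJump} has two ingredients. The first produces many syzygies from a single syzygy of large degree, where degree is measured by a subspace arrangement. The second gives ideals whose syzygy degrees are easy to control.

\subsection{Inflation}
Every finite atomic lattice $L$ with at least two elements is the lcm-lattice of a squarefree ideal (see \cite{Mapes,PV}). Indeed, take a variable $x_l$ for each $l\in L$ and put $u_m=\prod_{l\not\geq m}x_l$. Then $m\mapsto u_m$ is injective and $\lcm(u_m,u_{m'})=u_{m\vee m'}$, so the monomials of the atoms generate such an ideal.

The next construction restricts a linear functional to each member of a family of subspaces. This is the usual way of turning dimensions into entropies, as in \cite{HRSV}.

\begin{Proposition}\label{inflation}
Let $J\subset S$ be a monomial ideal with lcm-lattice $L$, and let $\mathbb F$ be a field with $q$ elements. For $m\in L$ let $V(m)$ be a subspace of a fixed finite-dimensional $\mathbb F$-vector space. Assume that these subspaces are not all zero, and that
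\begin{equation}\label{join}
V(1)=0,\qquad V(\lcm(m,m'))=V(m)+V(m').
\end{equation}
Put $c_n=\sum_{m}\beta_{n,m}(S/J)\,q^{\dim V(m)}$. Then there is a squarefree monomial ideal $I$ with
$$c_n-c_{n-1}\leq r_n(I)\leq c_n\qquad\text{for all }n\geq1 .$$
\end{Proposition}

\begin{proof}
Consider the pairs $(m,\lambda)$ with $m\in L$ and $\lambda$ a linear functional on $V(m)$. Declare $(m,\lambda)\leq(m',\lambda')$ if $m$ divides $m'$ and $\lambda'$ restricts to $\lambda$. Let $\widetilde L$ be this poset with a new top element $\hat1$. The elements below $(m,\lambda)$ form a copy of the interval $[1,m]$ of $L$.

Given two pairs $(m,\lambda)$ and $(m',\lambda')$, consider those $l\in L$ that divide $m$ and $m'$ and for which $\lambda$ and $\lambda'$ agree on $V(l)$. By (\ref{join}) this set contains $1$ and is closed under lcm. Its largest element gives a meet of the two pairs, so $\widetilde L$ is a lattice.

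The atoms of $\widetilde L$ are the pairs whose first entry is a minimal generator of $J$. By (\ref{join}), each pair is the join of the atoms below it. Some generator $g$ has $V(g)\neq0$, and two different atoms over $g$ have join $\hat1$. So $\widetilde L$ is atomic, and it is the lcm-lattice of a squarefree ideal $I$.

Let $F$ be the frame of $I$, and let $F'=F(<\hat1)$. Formula (\ref{GPW}) shows that the Betti numbers of $I$ at $(m,\lambda)$ equal those of $J$ at $m$. Hence $\dim F'_n=c_n$. By (F1) we have $Z_n=\partial F_{n+1}\subset F'_n$. Therefore $Z_n$ is the kernel of $F'_n\to F'_{n-1}$, and both inequalities follow.
\end{proof}

\begin{Example}
The ideal $J=(xy,yz,zv,vw,wx)$, with Betti numbers $\{1,5,5,1\}$, is one of the two basic equality cases in \cite{BS}. Its syzygies have degrees $2,3,5$. Let $V(m)$ be the coordinate subspace of $\mathbb F^5$ given by the variables dividing $m$. Then $(c_1,c_2,c_3)=(5q^2,5q^3,q^5)$. The inflated ideal has $r_2\leq5q^3$ and $r_3\geq q^5-5q^3$. The exponent $5/3$ already exceeds the Kruskal--Katona exponent $3/2$.
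\end{Example}

\subsection{Tagged sums}
Let $J_1,\ldots,J_N$ be nonzero monomial ideals, possibly the unit ideal, in a polynomial ring $R$. Let $S=R[y_1,\ldots,y_N]$. For $\emptyset\neq A\subset[N]$ write $J_A=\bigcap_{i\in A}J_i$ and $y_A=\prod_{i\in A}y_i$.

\begin{Proposition}\label{tagged}
Let $J=y_1J_1S+\cdots+y_NJ_NS$. Every Betti multidegree of $S/J$ other than $1$ has the form $y_Am$ with $A\neq\emptyset$ and $m\in R$, and
$$\beta_{n,\,y_Am}(S/J)=\dim_k\Tor^R_{n-|A|}(J_A,k)_m .$$
\end{Proposition}

\begin{proof}
We have $\bigcap_{i\in A}y_iJ_iS=y_AJ_AS$. The Mayer--Vietoris complex
$$0\to y_{[N]}J_{[N]}S\to\cdots\to\bigoplus_{|A|=2}y_AJ_AS\to\bigoplus_{|A|=1}y_AJ_AS\to J\to0$$
is exact, since in each multidegree it is zero or the augmented chain complex of a simplex. It gives a multigraded spectral sequence in which $\Tor^S_s(y_AJ_AS,k)$ contributes to $\Tor^S_{s+|A|-1}(J,k)$. The terms belonging to $A$ have degree exactly $y_A$ in the $y$-variables. So all differentials vanish.
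\end{proof}

\section{Properties of Word Ideals}\label{Section words}

We now need ideals $J_1,\ldots,J_N$ such that every proper subfamily has an intersection generated in the same degree as the $J_i$, while the whole family has an intersection generated in twice that degree. The resolutions of even-dimensional cyclic polytopes \cite{TH} have a similar jump in the last step. The version below can be combined with other ideals, which is what the cases $N=3,4$ require.

Fix integers $M\geq2$ and $a\geq0$. Take variables $x_{c,j}$ for $c\in[a]$ and $j\in[M]$, and let $X$ be the product of all of them. A \emph{pattern} is a string $w$ of length $a$ whose entries are letters from $[M]$ or stars. A \emph{word} is a pattern without stars. Put
$$X_w=X\Big/\prod_{c\,:\,w_c\neq*}x_{c,w_c}.$$
The lcm of $X_w$ and $X_{w'}$ is the monomial of the pattern that keeps the entries on which $w$ and $w'$ agree and has stars elsewhere.

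\begin{Definition}
For $\emptyset\neq B\subset[M]$, the \emph{word ideal} $W_B$ is generated by the monomials $X_w$, where $w$ runs over the weakly increasing words with letters in $B$. We put $W_\emptyset=(X)$.
\end{Definition}

\begin{Lemma}\label{intersections}
If $\emptyset\neq A\subset[M]$, then $\bigcap_{i\in A}W_{[M]\setminus\{i\}}=W_{[M]\setminus A}$.
\end{Lemma}

\begin{proof}
The right side is clearly contained in the left. The left side is generated by lcms of word monomials, so it is generated by monomials $X_w$ of patterns. The letters of such a pattern increase weakly and avoid $A$.

If $w$ has no letters, then $X_w=X$, which lies in every word ideal. Otherwise, replace each star by the nearest letter to its left, or by the first letter of $w$ if there is none to its left. This gives a weakly increasing word that avoids $A$ and whose monomial divides $X_w$.
\end{proof}

\begin{Lemma}\label{word resolution}
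Let $B\neq\emptyset$. Then $\Tor_s(W_B,k)=0$ for $s\geq|B|$, and each multidegree of $\Tor_s(W_B,k)$ is the monomial of a pattern with exactly $s$ stars. The sum of the Betti numbers of $W_B$ is at most $2^M(a+1)^M$.
\end{Lemma}

\begin{proof}
Order the weakly increasing words in $B$ lexicographically. There are at most $(a+1)^M$ of them. For such a word $w$, let $P(w)$ be the set of positions at which a letter other than $\min B$ appears for the first time. Then $|P(w)|\leq|B|-1$. We claim that
$$(X_{w'}\,:\,w'<w):X_w=(x_{c,w_c}\,:\,c\in P(w)).$$

The left side is generated by the products $\prod_{c\,:\,w'_c\neq w_c}x_{c,w_c}$ with $w'<w$. Suppose that $c$ is the first position at which $w'$ and $w$ differ. Then $w'_c<w_c$, and if $c>1$ also $w_{c-1}=w'_{c-1}\leq w'_c$. Hence $c\in P(w)$. Conversely, let $c\in P(w)$. Lowering $w_c$ to $w_{c-1}$, or to $\min B$ if $c=1$, gives an earlier word that differs from $w$ only at $c$. This proves the claim.

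So $W_B$ has linear quotients. Iterated mapping cones of Koszul complexes, as in \cite{HT}, give a multigraded free resolution with one basis element for each word $w$ and each $\sigma\subset P(w)$. That element has homological degree $|\sigma|$, and its multidegree is the monomial of the pattern obtained by starring the positions $\sigma$ of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmJump}]
Let $W_B$ denote the word ideals of length $a$ on the alphabet $[N]$. If $b>0$, so that $N=4$, let $W'_B$ denote the word ideals of length $b$ on the alphabet $[3]$, in a second set of variables. Put
$$J_i=W_{[N]\setminus\{i\}}\cdot U_i,\qquad U_i=\begin{cases}W'_{[3]\setminus\{i\}}&\text{if $b>0$ and $i\leq3$,}\\ (1)&\text{otherwise,}\end{cases}$$
and let $J=\sum y_iJ_i$. The two factors of $J_i$ involve disjoint variables, so Lemma \ref{intersections} gives
$$J_A=W_{[N]\setminus A}\cdot U_A.$$
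Here $U_A=W'_{[3]\setminus A}$ if $b>0$ and $A\neq\{4\}$, and $U_A=(1)$ otherwise. The minimal resolution of $J_A$ is the tensor product of those of its two factors.

\smallskip
\noindent\textbf{The subspaces.} Let $\mathbb F$ be the field with $q$ elements, and choose distinct lines $\ell_1,\ldots,\ell_N$ in $\mathbb F^2$. To a pattern $w$ attach the subspace $V(w)$ of $\bigoplus_c\mathbb F^2$ whose $c$-th summand is $\ell_{w_c}$ if $w_c$ is a letter, and $\mathbb F^2$ if $w_c$ is a star. Its dimension is the length of $w$ plus the number of stars. Also choose vector spaces $Y_i$, of dimension $e$ for $i<N$ and of dimension $e+b$ for $i=N$.

An element $m\neq1$ of the lcm-lattice of $J$ has the form $y_AX_wX'_{w'}$, where the last factor may be absent. Put
$$V(m)=\Big(\bigoplus_{i\in A}Y_i\Big)\oplus V(w)\oplus V(w'),$$
with $V(w')=0$ if that factor is absent, and put $V(1)=0$. Two distinct lines span $\mathbb F^2$, so (\ref{join}) holds. Each generator $g$ has $\dim V(g)=a+b+e>0$. Thus Proposition \ref{inflation} applies. It remains to estimate the numbers $c_n$, which we do with Proposition \ref{tagged}.

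\smallskip
\noindent\textbf{Case 1: $A=[N]$.} The ideal $J_A$ is principal, generated by the product of all the variables other than the $y_i$. It contributes a single Betti number, in homological degree $N$, and the corresponding subspace has dimension $2a+2b+(Ne+b)=D$.

\smallskip
\noindent\textbf{Case 2: $A\neq[N]$.} Consider a contribution from $\Tor_s(W_{[N]\setminus A},k)\otimes\Tor_{s'}(U_A,k)$. It lies in homological degree $n=|A|+s+s'$. Lemma \ref{word resolution} gives $s\leq N-|A|-1$. It also gives $s'\leq1$, because $U_A$ is principal or is a word ideal on at most two letters. Hence $n\leq N$.

We claim that its multidegree $m$ satisfies
$$\dim V(m)\leq(a+s)+\big(\min(|A|,2)\,b+s'\big)+|A|e.$$
The first and last terms are clear. The middle term counts $V(w')$ together with the $b$ extra dimensions of $Y_N$, and it matters only when $b>0$ and $N=4$. In that case the count is
\begin{itemize}
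\item $b$, if $A=\{4\}$;
\item $2b$, if $A=\{1,2,3\}$;
\item $b+s'$, if $A$ is a proper subset of $\{1,2,3\}$;
\item $2b+s'$, in the remaining cases, where $4\in A$ and $|A|\geq2$.
\end{itemize}
This proves the claim, and so $\dim V(m)\leq d_{|A|}+N$. The numbers $d_n$ increase weakly with $n$, and $|A|\leq\min(n,N-1)$.

\smallskip
By Lemma \ref{word resolution}, the contributions in Case 2 have total dimension at most $8^N(D+1)^{2N}$. Put $K_0=8^Nq^N(D+1)^{2N}$. We have shown that $c_n=0$ for $n>N$, and that
$$c_n\leq K_0q^{d_n}\quad(1\leq n<N),\qquad 0\leq c_N-q^D\leq K_0q^{d_{N-1}}.$$
The theorem follows from Proposition \ref{inflation}.
\end{proof}

\section{The Individual Betti Numbers}\label{Section individual}

It remains to prove the inequalities. Let $F$ be the frame of a monomial ideal $I$. We use a bilinear product $\mu(u\otimes v)=u\cdot v$ on $F$ with unit $1\in F_0$ such that
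$$\partial(u\cdot v)=\partial u\cdot v+(-1)^{|u|}u\cdot\partial v,\qquad F(m)\cdot F(m)\subset F(m).$$
It is constructed by induction on homological degree. For basis elements $e,e'$ of positive homological degree, the prescribed boundary of $e\cdot e'$ is a cycle in $F(\lcm(\deg e,\deg e'))$, and that complex is exact by (F2). We do not assume that the product is associative.

\begin{Proposition}\label{products}
For all $i,j\geq1$, the space $Z_{i+j}$ is spanned by the products $u\cdot v$ with $u\in Z_i$ and $v\in Z_j$. In particular $r_{i+j}\leq r_ir_j$.
\end{Proposition}

\begin{proof}
Let $G$ be the complex with $G_s=F_{s+1}$ for $s\geq0$, augmented by $\epsilon=\partial\colon G_0\to k$. For $m\in I$, both $G(m)$ and $G(m)\otimes G(m)$ are resolutions of $k$. So by induction there is a chain map $\Delta\colon G\to G\otimes G$ that sends each $G(m)$ into $G(m)\otimes G(m)$ and has $\Delta g=g\otimes g$ for the basis elements $g$ of $G_0$. In the same way we find a homotopy $h$, preserving each $G(m)$, with
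$$(\epsilon\otimes1)\Delta-1=\partial h+h\partial .$$

Let $n=i+j$, and let $e$ be a basis element of $G_n=F_{n+1}$, of degree $m$. Write $\Delta e=\sum_{t=0}^n\delta_t$ with $\delta_t\in F_{t+1}(m)\otimes F_{n-t+1}(m)$. Using the differential of $F$, put
$$\varphi_t=\mu(\partial\otimes1)\delta_t,\qquad\psi_t=\mu(1\otimes\partial)\delta_t .$$
These elements lie in $F_{n+1}(m)$. By (F1), the following congruences hold modulo $F(<m)$.
\begin{itemize}
\item $\varphi_0\equiv e$, because $\varphi_0-e=\partial he+h\partial e$.
\item $\varphi_t\equiv\pm\psi_t$, because $\varphi_t+(-1)^{t+1}\psi_t=\partial\mu\delta_t$.
\item $\psi_t\equiv\pm\varphi_{t+1}$ for $t<n$. Indeed, $(\partial\otimes1)\delta_{t+1}+(-1)^t(1\otimes\partial)\delta_t$ is a component of $\Delta\partial e$, and $\partial e$ is a combination of basis elements whose degrees properly divide $m$.
\end{itemize}
Hence $e\equiv\pm\psi_i$, and $\psi_i$ lies in the span of $F_{i+1}\cdot Z_j$. By induction on $m$, the products $F_{i+1}\cdot Z_j$ span $F_{n+1}$. Applying $\partial$ shows that the products $Z_i\cdot Z_j$ span $Z_n$.
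\end{proof}

The other two inequalities come from a covering argument. Say that a basis element $g$ of $F_1$ \emph{hits} a basis element $e$ if $\deg g$ divides $\deg e$. In that case
\begin{equation}\label{cone}
e=g\cdot\partial e+\partial(g\cdot e)\equiv g\cdot\partial e\pmod{F(<\deg e)}.
\end{equation}
This identity is used in the same way in \cite[Proposition 3.4]{Kat}, and the idea is close to that of \cite{HS}. Our point is that few generators are needed to hit everything.

\begin{Lemma}\label{hitting}
Let $j\geq1$. There are basis elements $g_1,\ldots,g_T$ of $F_1$, with $T\leq r_j$, such that:
\begin{enumerate}[\rm(a)]
\item for every $n>j$, each basis element of $F_n$ is hit by some $g_t$;
\item if $Y_t$ is the span of the elements $\partial e$, where $e$ runs over the basis elements of $F_{j+1}$ that are not hit by any of $g_1,\ldots,g_t$, then $\dim Y_t\leq r_j-t$ for $0\leq t\leq T$.
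\end{enumerate}
\end{Lemma}

\begin{proof}
By (F1) and (F2), every basis element $e$ of positive homological degree has $\partial e\neq0$. We have $Y_0=Z_j$. Suppose that $g_1,\ldots,g_t$ have been chosen and that some basis element $e$ of $F_{j+1}$ is not yet hit. Pick a basis element $e'$ of $F_j$ that occurs in $\partial e$, and let $g_{t+1}$ hit $e'$.

A basis element whose boundary involves $e'$ has degree divisible by $\deg e'$, so it is hit by $g_{t+1}$. Hence $e'$ does not occur in any element of $Y_{t+1}$, and $\partial e\in Y_t\setminus Y_{t+1}$. This proves (b), and it shows that the process stops after at most $r_j$ steps. At that point (a) holds for $n=j+1$. It follows for larger $n$ by induction, since the degree of a basis element is divisible by the degree of each basis element in its boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}(1)]
The first inequality is Proposition \ref{products}. Now let $j\leq i$, and choose $g_1,\ldots,g_T$ as in Lemma \ref{hitting}. By (\ref{cone}) and induction on the multidegree, $F_{i+1}=\sum_tg_t\cdot Z_i$. Hence $r_{i+1}\leq\beta_{i+1}\leq r_jr_i$.

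If $j=i$, use (\ref{cone}) with the first $g_t$ that hits $e$. Then $\partial e\in Y_{t-1}$, and the same induction gives $F_{i+1}=\sum_tg_t\cdot Y_{t-1}$. Therefore
$$r_{i+1}+r_i=\beta_{i+1}\leq r_i+(r_i-1)+\cdots+1=\binom{r_i+1}{2},$$
which says that $r_{i+1}\leq\binom{r_i}2$.
\end{proof}

We finish by restating the results in terms of the Betti numbers themselves. For $i=1$, the first inequality below is the familiar bound from the Taylor resolution.

\begin{Corollary}
For every monomial ideal and all $i,j\geq1$,
$$\beta_{i+1}\leq\binom{\beta_i}{2}\qquad\text{and}\qquad\beta_{i+j}\leq\beta_i\beta_j .$$
For each $i\geq1$ and each $c\geq2$ there are squarefree monomial ideals of height $c$, with $\beta_i$ arbitrarily large, such that $\beta_{i+1}\geq\beta_i^2/(\log\beta_i)^{C'}$. Here $C'$ depends only on $i$ and $c$.
\end{Corollary}

\begin{proof}
We may assume that $\beta_i\neq0$, so that $r_{i-1}\geq1$ and $r_i+1\leq\beta_i$. The first inequality then follows from the last display of the preceding proof. For the second,
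$$\beta_{i+j}=r_{i+j}+r_{i+j-1}\leq(r_i+r_{i-1})\,r_j\leq\beta_i\beta_j.$$
For the final statement, let $C=C(i+1)$ and let $n$ be large. Apply Theorem \ref{MainTheorem}(2) with $r_1=\cdots=r_i=n$ and $r_{i+1}=\lfloor n^2/(\log n)^{C+1}\rfloor$, and then use Remark \ref{height}. The resulting ideal has height $c$, with $n\leq\beta_i\leq2^cn$ and $\beta_{i+1}\geq r_{i+1}$.
\end{proof}

\end{document}
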